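\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stability limits of localized patterns in star and arbitrary networks of Class B lasers with optoelectronic feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically when stationary activation patterns of coupled bistable CO$_2$ lasers are stable.
For star networks these patterns were reported, on numerical grounds, to remain stable up to two saddle-node lines.
We prove that an oscillatory instability comes first, and we enclose the true boundaries for every number $N$ of peripheral lasers, allowing all amplitude and phase perturbations.
The phase diagram also has a fifth region, absent for $N\le49$ and present for all $N\ge60$, where the dark network is unstable but activation confined to the hub is stable.
We then pass to an arbitrary weighted network of $n$ lasers with coupling strength $\eta$ and maximum degree $\Delta$.
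All $2^n$ on--off patterns are stable if $\eta\Delta\le0.0074$, and this fails on every network if $\eta\Delta\ge0.0076$.
\end{abstract}

\maketitle

\section{Introduction}

A CO$_2$ laser whose output is fed back to an intracavity modulator can be bistable between a passive and an active state \cite{Wang}.
An array of such lasers can therefore store a pattern, as long as the light injected by the active elements does not upset the passive ones.

Shena, Hizanidis, Kouvaris and Tsironis \cite{Shena} studied this question for a hub coupled with strength $\eta$ to $N$ peripheral lasers, following work on bistable chemical networks \cite{Kouvaris12,Kouvaris17}.
They observed phase locking numerically, reduced the star to two lasers, and obtained by numerical continuation a diagram with four regions in the $(\eta,N)$ plane.
In that diagram the patterns localized on the periphery and on the hub are stable up to two saddle-node lines, which meet at $\eta=0.008819$ for $N=1$.
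The line for the hub is almost independent of $N$.
Beyond a third, pitchfork line the whole network becomes active.
We know of no later improvement of this diagram.

Rigorous results are available in neighboring settings.
Stable configurations of uncoupled units persist under sufficiently weak coupling \cite{MacKay}.
For scalar bistable units there are explicit conditions for pinning on chains \cite{Keener} and periodic trees \cite{Hupkes}, and for exponentially many stationary states on graphs \cite{Stehlik}.
Localized states have been constructed in weakly coupled chains of bistable oscillators \cite{Bergland}.
These results do not locate the stability boundary of a class B laser network, which obeys no comparison principle and can lose stability while the stationary state continues to exist.

Here we show that this loss of stability does occur, and we locate it.
With the equations and parameters of Ref.~\cite{Shena}, two lasers lose the passive--active state between $\eta=0.00749$ and $0.00762$, well before the saddle-node.
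For the star, Eqs.~\eqref{periphery}, \eqref{hub} and \eqref{limit} replace the two saddle-node lines, and a fifth region appears.
Our most general result, Eq.~\eqref{main}, fixes to within $3\%$ the coupling up to which every pattern is stable, for all networks at once.
We begin with the response of one laser, and continue with two lasers, the star, and arbitrary networks.

Two of the ideas used are classical.
A Hopf bifurcation near the fold of a fast subsystem is familiar in slow--fast systems \cite{Baer}, and counting unstable modes by diagonal dominance comes from control theory \cite{Rosenbrock}.
No simulation or continuation is used.
The decimals in the proofs come from evaluating elementary functions at the points listed in the Appendix.

\section{The Model}
\label{model}

We consider $n\ge2$ lasers with complex fields $E_j$, inversions $G_j$ and modulator voltages $V_j$,
\begin{subequations}\label{eqs}
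\begin{align}
\dot E_j&=\tfrac12\left(G_j-1-a\sin^2V_j\right)E_j+\eta\sum_kA_{jk}E_k,\\
\dot G_j&=\gamma\left(P-G_j-G_j|E_j|^2\right),\\
\dot V_j&=\beta\left(B+f|E_j|^2-V_j\right).
\end{align}
\end{subequations}
As in Ref.~\cite{Shena}, $\gamma=0.003125$, $P=1.66$, $\beta=0.0521$, $a=5.8$, $f=-0.6$, $B=0.37$ and $\eta>0$.
The matrix $A$ is symmetric and nonnegative, has zero diagonal, and describes a connected network.
Its maximum degree is $\Delta=\max_j\sum_kA_{jk}$.

A laser of constant intensity $I$ has the net loss
\begin{equation}
h(I)=\frac12\left[1+a\sin^2(B+fI)-\frac{P}{1+I}\right],\qquad \mu\equiv h(0)=0.04922\ldots
\end{equation}
This function has two positive zeros, $I_-<0.15$ and $I_+=r_+^2$ with $0.8092<r_+<0.8094$.
It is negative only between them, increases on $[I_+,3.2]$, and is always less than $3.4$.
We write
\[
F(r)=rh(r^2),\qquad g(I)=F'(\sqrt I)=h+2Ih'.
\]

A stationary state $E_j=z_je^{i\Omega t}$ with $z\ne0$ and $I_j=|z_j|^2$ satisfies $Lz=-i\Omega z$, where $L=\mathrm{diag}\,h(I_j)-\eta A$.
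Since $L$ is real and symmetric, $\Omega=0$.
We call a stationary state a \emph{pattern} if all fields have the same phase, and we disregard that common phase.
The amplitudes $r_j\ge0$ of a pattern solve
\begin{equation}\label{stat}
F(r_j)=\eta\sum_kA_{jk}r_k .
\end{equation}
Apart from the dark state $r=0$, connectedness gives $r_j>0$ and $h(I_j)>0$ for all $j$.
Each laser is thus either \emph{passive}, $I_j<I_-$, or \emph{active}, $I_j>I_+$.
A state is called stable if all eigenvalues have negative real part, except for a simple zero due to the common phase.
It is called unstable if some eigenvalue has positive real part.

Let us linearize about a pattern, with $E_j=r_j+u_j+iw_j$.
The phase perturbations decouple and obey $\dot w=-Lw$.
For $r>0$, Eq.~\eqref{stat} gives
\[
w^TLw=\frac\eta2\sum_{j,k}A_{jk}r_jr_k\left(\frac{w_j}{r_j}-\frac{w_k}{r_k}\right)^2,
\]
so they all decay except for $w\propto r$.
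In the other $3n$ equations we take perturbations proportional to $e^{st}$ and eliminate those of $G_j$ and $V_j$.
This leaves $T(s)u=0$, with
\begin{equation}\label{T}
T(s)=\mathrm{diag}\,D(I_j,s)-\eta A,\qquad
D(I,s)=s+h(I)+\frac{p}{s+\Gamma}-\frac{q}{s+\beta},
\end{equation}
\[
\Gamma=\gamma(1+I),\qquad p=\frac{\gamma PI}{1+I},\qquad q=\beta a|f|\,I\sin(2B+2fI).
\]
The characteristic polynomial is $\det T(s)\prod_j(s+\Gamma_j)(s+\beta)$, and $D(I,0)=g(I)$.
The dark state is stable exactly when $\eta$ times the largest eigenvalue of $A$ is less than $\mu$.

On a tree, and so on a star, \emph{every stationary state that is not a pattern is unstable}, for every $\eta>0$.
To see this, linearize about a general $z$ and let $v\in\mathbb C^n\cong\mathbb R^{2n}$ be the field perturbation.
For real $s\ge0$ the same elimination gives a symmetric operator with the quadratic form
\[
s|v|^2+v^\dagger Lv+\sum_jk_j(s)\,[\mathrm{Re}(\bar z_jv_j)]^2,
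\]
where the $k_j$ are bounded and continuous.
The form is positive definite for large $s$.
Hence there is a positive eigenvalue whenever some $v$ with all $\mathrm{Re}(\bar z_jv_j)=0$ has $v^\dagger Lv<0$.
Cut an edge $jk$ with $z_j\ne0$, and take $v=iz$ on the side of $j$ and $v=0$ on the other side.
Then $v^\dagger Lv=\eta A_{jk}\bar z_jz_k$, so this number is real, and the state is unstable if it is negative.
If $z_k=0$, setting $v_k=i\epsilon z_j$ gives $v^\dagger Lv=(\mu\epsilon^2-2\eta A_{jk}\epsilon)|z_j|^2<0$ for small $\epsilon>0$.
A nonzero state that is not unstable therefore has $\bar z_jz_k>0$ on every edge, as claimed.
Networks with loops may also have states with phase winding \cite{Pal}, which we do not consider.

The zeros of $D(I,s)$ are the eigenvalues of one laser under constant injection.
They are the roots of
\begin{equation}\label{cubic}
\chi(s)=(s+\Gamma)(s+\beta)D(I,s)=s^3+c_2s^2+c_1s+c_0,
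\end{equation}
where $c_2=h+\Gamma+\beta$, $c_1=h(\Gamma+\beta)+\Gamma\beta+p-q$ and $c_0=\Gamma\beta g$.
Put $R(I)=c_1-c_0/c_2$.
When $c_0,c_2>0$, the Routh--Hurwitz criterion says that all roots are stable for $R>0$ and exactly two are unstable for $R<0$.
(As a check, for a free laser with variable bias the conditions $h=R=0$ give $I\approx0.66$, $V\approx0.002$ and $B\approx0.398$, the Hopf point of Ref.~\cite{Shena}.)

We need four properties of $D$, which are proved in the Appendix.
By complex conjugation it suffices to consider frequencies $\omega\ge0$.

(a) For $0\le I\le0.031$, $h$ decreases, $q$ increases, $0.017\le g\le\mu-1.029I$ and $R'\le-0.12$.
The function $R$ has a single zero $I_c$ there.
With $F_c=F(\sqrt{I_c})$ and $\kappa_c=F_c/r_+$,
\begin{equation}\label{constants}
0.0214<I_c<0.02142,\quad 0.006123<F_c<0.006127,\quad 0.00756<\kappa_c<0.00758 .
\end{equation}
Moreover,
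\begin{equation}\label{passive}
|D(I,i\omega)|\ge
\begin{cases}
0.0079, & \omega\le0.003,\\
12.5\,|R(I)|\ge1.5\,|I-I_c|, & 0.003\le\omega\le0.011,\\
\omega, & \omega\ge0.011.
\end{cases}
\end{equation}

(b) For $0.031\le I\le0.15$, $D(I,0.006)<0$.

(c) For $I_+\le J\le0.7$, $g(J)\ge0.5$.
At all frequencies $|D(J,i\omega)|$ is at least $0.011$ and at least $2.83\times10^{-4}/(\omega^2+\beta^2)$.
For $\omega\le0.011$ it is at least $0.17$.

(d) Let $\lambda=q/(\beta h)$.
For $I_+<J\le2.4$ we have $\lambda(J)\le-2.7$, and $\mathrm{Re}\,D(J,s)>h(J)$ whenever $\mathrm{Re}\,s\ge0$.

Property (b) already restricts every network.
If a passive laser has $I_j\ge0.031$, the real symmetric matrix $T(0.006)$ has a negative diagonal entry.
Since $T(s)$ is positive definite for large real $s$, it is singular at some $s>0.006$.
Thus
\begin{equation}\label{gap}
\text{a pattern in which some passive laser has } I_j\ge0.031 \text{ is unstable.}
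\end{equation}
Now $F(\sqrt{0.031})<0.0084\,r_+$.
In any pattern that is not unstable, the total coupling of a passive laser to its active neighbors is therefore less than $0.0084$.

Finally, we construct patterns with a prescribed active set $S$ by the usual invariant-box argument.
Choose bounds $\rho_j\le\sqrt{0.031}$ for $j\notin S$ and $r_+\le\rho_j\le\sqrt{3.2}$ for $j\in S$, such that
\begin{equation}\label{box}
\eta\sum_kA_{jk}\rho_k\le F(\rho_j)\quad\text{for all }j.
\end{equation}
On $[0,\rho_j]$, respectively $[r_+,\rho_j]$, the function $F$ increases from zero.
The map $r_j\mapsto F^{-1}(\eta\sum_kA_{jk}r_k)$ sends the product of these intervals into itself, and Brouwer's theorem gives a pattern there.
If $\eta\Delta\le0.008$ we can take $\rho_j^2=0.031$ and $0.7$, respectively.
The map is then a contraction, since $F'\ge0.017$.
In that case the pattern in the box is unique and depends continuously on $\eta$.
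This construction does not use the symmetry of $A$.

\section{Two coupled bistable lasers}
\label{pair}

Consider a passive laser of amplitude $y=\sqrt I$ and an active one of amplitude $x=\sqrt J$.
With the star in mind, we let them feel different couplings $\eta_p$ and $\eta_a$.
The stationary and characteristic equations are
\begin{subequations}
\begin{gather}
F(y)=\eta_px,\qquad F(x)=\eta_ay,\label{pairstat}\\
D(I,s)D(J,s)=\sigma,\qquad \sigma=\eta_p\eta_a=h(I)h(J).\label{pairchar}
\end{gather}
\end{subequations}
Equation \eqref{pairchar} is the same as for the symmetric coupling $\sqrt\sigma$, so \eqref{gap} still applies.

Suppose first that $I\le0.031$, $J\le0.7$ and $\sigma\le10^{-3}$.
Properties (a), (c) and (d) give
\[
|D(I,i\omega)D(J,i\omega)|\ge
\begin{cases}
1.3\times10^{-3}, & \omega\le0.003,\\
0.255\,|I-I_c|, & 0.003\le\omega\le0.011,\\
1.09\times10^{-3}, & 0.011\le\omega\le0.05,\\
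0.05\,h(J), & \omega\ge0.05.
\end{cases}
\]
In the third line we used that $\omega/(\omega^2+\beta^2)$ increases for $\omega<\beta$.
The first, third and fourth bounds exceed $\sigma$, so a root $s=i\omega$ can only have $0.003<\omega<0.011$.
If $|I-I_c|>4\sigma$, the second bound exceeds $\sigma$ too.
No root then crosses the imaginary axis when the right side of Eq.~\eqref{pairchar} is lowered to zero at fixed $I$ and $J$.
Counting the unstable zeros of the two factors, we find
\begin{equation}\label{near}
\begin{aligned}
I<I_c-4\sigma:&\quad\text{stable},\\
I>I_c+4\sigma:&\quad\text{exactly two unstable eigenvalues}.
\end{aligned}
\end{equation}

A second criterion needs no bound on $\sigma$.
Suppose that $0\le\lambda(I)<1$ and $\lambda(J)<0$.
For $\mathrm{Re}\,s\ge0$, the number $\theta=\mathrm{Re}[\beta/(s+\beta)]$ lies in $(0,1]$, and $\mathrm{Re}\,D\ge h(1-\theta\lambda)>0$ for both lasers.
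The product $[1-\theta\lambda(I)][1-\theta\lambda(J)]$ is concave in $\theta$ and equals $1$ at $\theta=0$.
If it exceeds $1$ at $\theta=1$, it does so on all of $(0,1]$, and then $|D(I,s)D(J,s)|>\sigma$.
The state is therefore stable if
\begin{equation}\label{fast}
[1-\lambda(I)]\,[1-\lambda(J)]>1 .
\end{equation}

We now turn \eqref{near} into a condition on the coupling, for $\eta_p=\kappa$ and $\eta_a=\nu\kappa$ with $0<\nu\le1$.
A state with $I\le0.031$ exists for $\kappa\le0.008$, and by \eqref{gap} only such states need to be examined.
Any of them has $\kappa<0.0084$ and $h(J)=\nu\kappa y/x<0.0084$.
Since $h>0.011$ on $[0.7,\infty)$, it has $J<0.7$.
Also $4\sigma<2.83\times10^{-4}\nu$, and by (a) $dF/dI=g/(2\sqrt I)<0.1$ for $I\ge0.021$.
Hence \eqref{near} decides the stability as soon as $|F(y)-F_c|>2.83\times10^{-5}\nu$.
By (c), $0\le x-r_+\le2F(x)<0.003\,\nu$, so that
\[
0\le F(y)-\kappa r_+<2.52\times10^{-5}\nu .
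\]
Combining the last two estimates and dividing by $r_+$ gives
\begin{equation}\label{pairresult}
\begin{aligned}
\kappa<\kappa_c-7\times10^{-5}\nu:&\quad\text{a stable passive--active state exists},\\
\kappa>\kappa_c+4\times10^{-5}\nu:&\quad\text{every passive--active state is unstable}.
\end{aligned}
\end{equation}
The branch is continuous between these values.
It therefore loses stability through a pair of eigenvalues $\pm i\omega$ with $0.003<\omega<0.011$.
A zero eigenvalue requires $I>0.031$, so every saddle-node lies on a part of the branch that is already unstable.

For symmetric coupling, $\nu=1$, stability is lost between $\eta=0.00749$ and $\eta=0.00762$.
The saddle-node value $0.008819$ of Ref.~\cite{Shena} marks the end of the branch, and exceeds its stability limit by more than $15\%$.
Physically, the modulator amplifies a fluctuation of the passive laser quickly, while gain saturation opposes it only on the slow time scale $1/\gamma$.

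\section{Star network of coupled bistable lasers}
\label{star}

Let a hub be joined to $N$ peripheral lasers by edges of unit weight.
By Sec.~\ref{model} only patterns can be stable.
The largest eigenvalue of $A$ is $\sqrt N$, so the dark state loses stability at
\begin{equation}
\eta_0(N)=\mu/\sqrt N,
\end{equation}
which is the pitchfork line of Ref.~\cite{Shena}.
For a localized pattern with a common peripheral intensity $I_{\rm per}$,
\begin{equation}\label{factor}
\det T(s)=D(I_{\rm per},s)^{N-1}\left[D(I,s)D(J,s)-N\eta^2\right].
\end{equation}
The first factor describes differences between peripheral lasers, which the two-laser reduction omits.

Take first an active periphery and a passive hub.
Unless the pattern is unstable by \eqref{gap}, we have $N\eta<0.0084$, and all peripheral intensities are below $0.7$ as in Sec.~\ref{pair}.
They are then equal, because $F$ is monotone there.
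By (d) the first factor of Eq.~\eqref{factor} has only stable zeros.
The second factor is that of Sec.~\ref{pair} with $\kappa=N\eta$ and $\nu=1/N$.
Consequently, \emph{for every $N$, the pattern localized on the periphery loses stability through an oscillatory instability in the interval}
\begin{equation}\label{periphery}
\frac{\kappa_c}{N}-\frac{7\times10^{-5}}{N^2}\le\eta\le\frac{\kappa_c}{N}+\frac{4\times10^{-5}}{N^2}.
\end{equation}
It is stable at all smaller couplings, and no such pattern is stable at any larger coupling.

Take next an active hub and a passive periphery, with $N\ge2$.
Unless \eqref{gap} applies, the peripheral intensities are again equal.
Equations \eqref{pairstat}, with $\eta_p=\eta$ and $\eta_a=N\eta$, are equivalent to
\begin{equation}\label{hubstat}
Jh(J)=NIh(I),\qquad N\eta^2=h(I)h(J).
\end{equation}
Let $\bar\eta(N)$ be the largest $\eta$ for which they have a solution with $I\le I_c$ and $J>I_+$.
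It exists because $Jh(J)\to\infty$ as $J\to\infty$.
Denote the corresponding amplitudes by $\bar y$ and $\bar x$.
For $\eta>\bar\eta$ every hub pattern is unstable, by \eqref{gap} or by the first factor of Eq.~\eqref{factor}.

For $N\le600$ this bound has a simple form.
We have $Ih(I)<8.97\times10^{-4}$ for $I\le I_c$, while $Jh(J)>0.61$ for $J\ge2.4$, so $J<2.4$.
Put $m=g/h$.
Then $m(I)>0.34$ by (a), and $m(J)\ge1-\lambda(J)\ge3.7$ by (d).
Along the branch \eqref{hubstat},
\[
\frac{d\ln\eta}{d\ln y}=\frac{m(I)m(J)-1}{1+m(J)}>0 .
\]
There is thus no saddle-node before $I$ reaches $I_c$, and $\bar\eta$ is given parametrically by
\begin{equation}\label{curve}
N=\frac{Jh(J)}{I_ch(I_c)},\qquad \bar\eta=\frac{F_c}{\sqrt J}.
\end{equation}

We now show, for all $N\ge2$, that a stable hub pattern exists up to a coupling close to $\bar\eta$.
Let $\eta\le c\,\bar\eta$ with $c<1$.
Put $x_0=\min(\bar x,\sqrt{2.4})$, and define $y_0<\bar y$ by $F(y_0)=\eta x_0\le cF(\bar y)$.
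These bounds satisfy \eqref{box} on the periphery.
At the hub, \eqref{box} reads $N\eta^2\le h(y_0^2)h(x_0^2)$, whereas we know that
\[
N\eta^2\le c^2h(\bar y^2)h(\bar x^2)\le c^2h(y_0^2)h(\bar x^2).
\]
The condition therefore holds if $x_0=\bar x$.
It holds in every case if $c=0.85$, because $0.85^2\times3.4<h(2.4)$.
We obtain a pattern with $J\le x_0^2$ and $F(y)\le cF_c$.

For $c=0.85$ this gives $I<0.014$, and so $\lambda(I)<0.727$.
Since $0.273\times3.7>1$, criterion \eqref{fast} holds.
The first factor of Eq.~\eqref{factor} is stable because $I<I_c$.

For $N\le14$ we can take $c=1-0.005N$.
Here $\bar x^2h(\bar x^2)<0.0126<0.7\,h(0.7)$, so $x_0=\bar x$ and $J<0.7$.
Also $\eta<0.0076$, which gives $\sigma<10^{-3}$, $4\sigma<2.32\times10^{-4}N$ and $I_c-4\sigma>0.018$.
By (a), $dF/dI<0.12$ for $I\ge0.018$.
If $I\ge I_c-4\sigma$, we would have $F(y)>F_c-2.8\times10^{-5}N>cF_c$, a contradiction.
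The pattern is therefore stable by \eqref{near}.
In summary,
\begin{equation}\label{hub}
\begin{aligned}
\eta\le c_N\bar\eta(N):&\quad\text{a stable hub pattern exists},\\
\eta>\bar\eta(N):&\quad\text{every hub pattern is unstable},
\end{aligned}
\end{equation}
where $c_N=1-0.005N$ for $2\le N\le14$, and $c_N=0.85$ for all larger $N$.

The behavior of large stars can be found exactly.
Let $\eta_{\rm hub}(N)$ be the supremum of the couplings that admit a stable hub pattern.
Equation \eqref{hubstat} gives $N\eta_{\rm hub}^2\le3.4\mu$.
Conversely, fix $J>I_+$ with $q(J)<0$ and let $N\to\infty$.
Then Eqs.~\eqref{hubstat} have a solution with $I\to0$, $\lambda(I)\to0$ and $N\eta^2\to\mu h(J)$.
It is stable for large $N$, by \eqref{fast} and $I<I_c$.
Choosing $J$ large, with $2B+2fJ$ just above an odd multiple of $\pi$, brings $h(J)$ arbitrarily close to $3.4$.
Hence
\begin{equation}\label{limit}
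\lim_{N\to\infty}\sqrt N\,\eta_{\rm hub}(N)=\sqrt{\mu(1+a)/2}=0.409\ldots
\end{equation}
The hub boundary is nearly independent of $N$ only in small stars.
Eventually it falls like $N^{-1/2}$, at about $8.3$ times the coupling of the pitchfork line.

The two boundaries must therefore change order, and we can say where.
For $2\le N\le49$ we have $NI_ch(I_c)<0.0440<0.773\,h(0.773)$.
Equation \eqref{curve} then gives
\[
N\bar\eta^2<h(0.0214)\,h(0.773)<0.00240<\mu^2 .
\]
The case $N=1$ is covered by \eqref{pairresult}.
For $N\ge60$, choose $J=0.772$.
Since $Jh(J)<60\times0.0169\,h(0.0169)$, Eqs.~\eqref{hubstat} have a solution with $I<0.0169$.
It has $\lambda(I)<0.894$ and $\lambda(J)<-8.77$, so it satisfies \eqref{fast} and is stable.
Its coupling obeys
\[
N\eta^2>h(0.0169)\,h(0.772)>0.00246>\mu^2 .
\]
Thus \emph{the phase diagram has a region V, in which the dark state is unstable and a hub pattern is stable.
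This region is empty for $N\le49$ and nonempty for every $N\ge60$.}

In the notation of Ref.~\cite{Shena}, Eq.~\eqref{periphery} is the stability boundary between regions I and II, and Eq.~\eqref{hub} encloses the one between II and III.
Region V lies beyond the pitchfork line.
There an initially active hub can keep its periphery passive, although the dark network would switch on by itself.

\section{Arbitrary networks of coupled bistable lasers}
\label{general}

A general network cannot be reduced to two lasers, but the counting argument extends to it.
Suppose that for each $\omega\ge0$ there are weights $\xi_j>0$ with
\begin{equation}\label{dominance}
|D(I_j,i\omega)|\,\xi_j>\eta\sum_kA_{jk}\xi_k\quad\text{for all }j.
\end{equation}
For $0\le t\le1$ the matrix $\mathrm{diag}\,D(I_j,i\omega)-t\eta A$ is then strictly diagonally dominant after its columns are rescaled, and so it is invertible.
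The associated characteristic polynomial is monic of degree $3n$, and none of its roots meets the imaginary axis as $t$ varies.
The pattern therefore has as many unstable eigenvalues as the functions $D(I_j,s)$ have unstable zeros in total, and it is stable if they have none.

Put $\kappa=\eta\Delta$.
Equation \eqref{stat} at the brightest laser gives $h(I_{\max})\le\kappa$.
Assume that $\kappa<0.0084$, so that all active intensities are below $0.7$, and that all passive intensities are at most $0.031$.
For $\omega\ge0.011$, properties (a) and (c) give \eqref{dominance} with equal weights.
For $\omega\le0.011$ we give weight $1$ to the passive lasers and $0.05$ to the active ones.
The active rows satisfy \eqref{dominance}, since $0.17\times0.05>\kappa$.
It remains to check, for each passive laser and $\omega\le0.011$, that
\begin{equation}\label{row}
|D(I_j,i\omega)|>0.05\kappa+b_j,\qquad b_j=\eta\sum_{k\ \rm passive}A_{jk}.
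\end{equation}

Let $\kappa\le0.0074$.
The dark state is stable because $\kappa<\mu$.
For any nonempty $S$, take the pattern constructed in Sec.~\ref{model}.
Since $h(0.674)>\kappa$, all its amplitudes are below $0.821$.
With $r_0=\sqrt{0.021}$ we have $0.821\kappa<F(r_0)$, so all passive amplitudes are below $r_0$.
For a passive laser, Eq.~\eqref{stat} now gives
\[
F(r_j)\le0.821(\kappa-b_j)+r_0b_j\le F(r_0)-0.67\,b_j .
\]
On the other hand $h$ is decreasing, so
\[
F(r_0)-F(r_j)\le h(r_0^2)(r_0-r_j)\le0.29\,(0.021-I_j).
\]
Hence $b_j\le0.44\,(0.021-I_j)$.
In words, a laser that is strongly coupled to passive neighbors receives little light and is far from its own instability.
For $0.003\le\omega\le0.011$, Eq.~\eqref{passive} yields
\[
|D(I_j,i\omega)|\ge6\times10^{-4}+1.5\,(0.021-I_j)>0.05\kappa+b_j .
\]
For $\omega\le0.003$, condition \eqref{row} holds because $0.0079>1.05\kappa$.
All passive intensities are below $I_c$, so the pattern is stable.
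By \eqref{gap} and the bound on $I_{\max}$, any stable pattern with the same $S$ lies in the box of Sec.~\ref{model}, and so coincides with this one.

Let now $\kappa\ge0.0076$.
Consider any pattern in which one laser $j$ of degree $\Delta$ is passive and all others are active.
If $I_j\ge0.031$, it is unstable by \eqref{gap}.
Otherwise $\kappa<0.0084$ and $b_j=0$.
Moreover $F(r_j)\ge0.0076\,r_+>F(\sqrt{0.02168})$, so that $R(I_j)<-3.4\times10^{-5}$.
For $\omega\le0.011$, Eq.~\eqref{passive} gives
\[
|D(I_j,i\omega)|\ge4.25\times10^{-4}>0.05\kappa .
\]
Condition \eqref{row} holds, and the pattern has exactly two unstable eigenvalues.

We have proved that, \emph{on every connected weighted network},
\begin{equation}\label{main}
\begin{aligned}
\eta\Delta\le0.0074:&\quad\text{each of the $2^n$ active sets has exactly one stable pattern},\\
\eta\Delta\ge0.0076:&\quad\text{some active set has no stable pattern}.
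\end{aligned}
\end{equation}
The first loss of stability is always oscillatory.
Indeed, all $2^n$ patterns continue up to $\kappa=0.008$.
For $\kappa\le0.0076$, equal weights in \eqref{dominance} exclude amplitude eigenvalues $i\omega$ outside $0.003<|\omega|<0.011$.

Within this interval the threshold of the pattern with one passive laser does depend on the network.
At $\kappa=0.0075$ the star with a passive hub is stable for all $N\ge2$, by \eqref{periphery}.
On a complete graph with $n\ge20$ and the same $\kappa$, the dimmest active laser has $h\ge\kappa(n-2)/(n-1)>h(0.82^2)$.
Then $F(r_j)>0.00615>F(\sqrt{0.02168})$, and the preceding argument proves instability.

The failure of the saddle-node criterion is not an accident of the parameters.
At a saddle-node of any nonzero pattern there is a real $v\neq0$ with $T(0)v=0$, and
\[
v^TT'(0)v=\sum_jv_j^2\left[1+\frac{q_j}{\beta^2}-\frac{PI_j}{\gamma(1+I_j)^3}\right].
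\]
Neither the pattern nor $v$ depends on $\gamma$, so this sum is negative for small $\gamma$.
Then $T(s)$ has a negative direction for small $s>0$ and is singular at some larger $s$.
Whatever the network and the other parameters, a given saddle-node is therefore unstable once the inversion is slow enough.

\section{Conclusions}

Stationary patterns of bistable class B lasers are limited by an oscillatory instability of their passive elements.
For the star we have enclosed both stability boundaries for all $N$, found their exact leading behavior as $N\to\infty$, and proved that every stable stationary state is in phase.
The resulting diagram corrects the saddle-node boundaries of Ref.~\cite{Shena} and contains a region with no counterpart there.
For an arbitrary network, the maximum degree alone determines, to within $3\%$, the coupling up to which every on--off pattern can be stored as a stationary state.

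Some questions remain open.
For $N>14$ the hub boundary is enclosed only to within $15\%$, apart from its limit \eqref{limit}, and the existence of region V is undecided for $50\le N\le59$.
We have also not determined the motion that follows the instability, which could be a switch to the active state or a localized pulsation.

\appendix
\section{Estimates for a single laser}

With $\psi=0.74-1.2I$ we have
\[
2h=3.9-2.9\cos\psi-\frac{1.66}{1+I},\qquad
2h'=\frac{1.66}{(1+I)^2}-3.48\sin\psi,\qquad q=0.181308\,I\sin\psi .
\]
The following values are accurate to one unit in the last digit.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$I$ & $h$ & $10^3F(\sqrt I)$ & $10^4p$ & $10^3q$\\
\hline
0.014   & 0.0444064 & 5.2542 & 0.7162 & 1.67982\\
0.0169  & 0.0434079 & 5.6430 & 0.8621 & 2.01978\\
0.021   & 0.0419962 & 6.0858 & 1.0670 & 2.49567\\
0.0214  & 0.0418585 & 6.1234 & 1.0869 & 2.54180\\
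0.02168 & 0.0417621 & 6.1491 & 1.1008 & 2.57406\\
0.031   & 0.0385550 & 6.7883 & 1.5598 & 3.63288\\
\hline
\end{tabular}
\end{center}
We also use $\mu=0.0492206$, $\lambda(0.772)=-8.778$, and
\begin{align*}
h(0.15)&=-2.6\times10^{-4}, & h(0.6549)&=-1.5\times10^{-5}, & h(0.655)&=2.3\times10^{-5},\\
h(0.6724)&=0.00695, & h(0.674)&=0.00761, & h(0.7)&=0.01901,\\
h(0.772)&=0.05672, & h(0.773)&=0.05731, & h(2.4)&=2.487 .
\end{align*}

\emph{Shape of $h$.}
The derivative $h'$ is convex on $[0,37/60]$, where $\psi\ge0$, and positive on $[37/60,3.2]$.
It is negative at $0$ and at $0.15$.
So $h$ decreases on $[0,0.15]$ and has a single turning point in $[0,3.2]$.
The bound $2h\ge1-1.66/(1+I)$ gives $h>0$ for $I>0.66$, $h>0.011$ for $I\ge0.7$, and $h>0.255$ for $I\ge2.4$.
With the values above, this proves the statements about $I_\pm$ and gives $0.6549<I_+<0.655$.

\emph{Property (a).}
On $[0,0.031]$ the function $2h''=4.176\cos\psi-3.32/(1+I)^3$ increases from $-0.236$ to $0.157$, so $|h''|\le0.12$.
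The endpoint values of $h'$ are $-0.34326$ and $-0.34382$.
Together with convexity this gives $-0.347\le h'\le-0.343$.
The bounds on $g$ follow, and also $g'=3h'+2Ih''\ge-1.05$.
On the same interval,
\[
0.0938\le c_2\le0.1045,\quad c_2'<0,\quad \Gamma\le0.003222,\quad p'\le0.0052,\quad q'\ge0.112,\quad p\le0.0443\,q .
\]
Therefore
\begin{gather*}
c_1'=h'(\Gamma+\beta)+\gamma(h+\beta)+p'-q'\le-0.0189+0.0004+0.0052-0.112,\\
(c_0/c_2)'\ge\Gamma\beta g'/c_2\ge-0.0019,
\end{gather*}
and so $R'\le-0.12$.
The pair $10^5(c_1,\,c_0/c_2)$ equals $(4.762,\,4.643)$ at $I=0.0214$ and $(1.150,\,4.599)$ at $I=0.02168$.
Thus $0<R(0.0214)<1.3\times10^{-6}$ and $R(0.02168)<-3.4\times10^{-5}$.
This encloses $I_c$.
The rest of \eqref{constants} follows from $F(\sqrt{0.0214})<F_c<\sqrt{0.02142}\,h(0.0214)$.

For $\omega\le0.003$ we have
\[
\mathrm{Re}\,\chi(i\omega)=c_0-c_2\omega^2\ge0.017\gamma\beta-0.1045\,(0.003)^2>1.82\times10^{-6},
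\]
while $|i\omega+\Gamma|\,|i\omega+\beta|<2.3\times10^{-4}$.
This is the first line of \eqref{passive}.

For the second line, write $\chi(s)=(s+c_2)(s^2+c_0/c_2)+Rs$.
The imaginary part of $\chi(i\omega)/(c_2+i\omega)$ is then $R\omega c_2/(c_2^2+\omega^2)$, so
\[
|D(I,i\omega)|\ge|R|\,\frac{\omega}{\sqrt{\omega^2+\Gamma^2}}\,\frac{1}{\sqrt{\omega^2+\beta^2}}\,\frac{c_2}{\sqrt{\omega^2+c_2^2}} .
\]
On $[0.003,0.011]$ the three fractions exceed $0.68$, $18.7$ and $0.99$, whose product exceeds $12.5$.

For $\omega\ge0.011$ we have $(\omega^2+\Gamma^2)/(\omega^2+\beta^2)>0.046$.
Since $p\le0.0443\,q$, the identity
\begin{equation}\label{im}
\mathrm{Im}\,D(I,i\omega)=\omega\left[1-\frac{p}{\omega^2+\Gamma^2}+\frac{q}{\omega^2+\beta^2}\right]
\end{equation}
gives the third line.

\emph{Property (b).}
At $I=0.031$ and $s=0.006$,
\[
D=0.006+0.03856+0.01691-0.06253<0 .
\]
For this $s$, $D$ decreases with $I$ on $[0,0.15]$.
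Indeed $h'<0$, the derivative of $p/(s+\Gamma)$ is at most $\gamma P/(s+\gamma)<0.57$, and that of $q/(s+\beta)$ is at least $0.1813(\sin0.56-0.18)/0.0581>1$.

\emph{Property (c).}
On $[I_+,0.7]$ we have $0.00544\le-q\le0.0127$, $p\le0.00214$, $p\Gamma\ge1.06\times10^{-5}$, $p/\Gamma\ge0.396$ and $\Gamma\le0.00532$.
Hence $g\ge p/\Gamma-q/\beta\ge0.5$, and
\[
\mathrm{Re}\,D(J,i\omega)\ge\frac{1.06\times10^{-5}}{\omega^2+0.00532^2}+\frac{2.83\times10^{-4}}{\omega^2+\beta^2}.
\]
The right side exceeds $0.17$ for $\omega\le0.011$ and $0.011$ for $\omega\le0.15$.
For $\omega\ge0.15$, Eq.~\eqref{im} gives $\mathrm{Im}\,D\ge\omega-0.015/\omega\ge0.05$.

\emph{Property (d).}
Put $\varphi=1.2J-0.74$, which lies in $[0.04,2.14]$ for $0.65\le J\le2.4$.
Then $q<0$, which gives the bound on $\mathrm{Re}\,D$.
Further, $2h=2.9(1-\cos\varphi)+(J-0.66)/(1+J)$, with $J-0.66<\varphi/1.2$ and $\varphi/\sin\varphi\le2.541$.
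Therefore
\[
\frac{2.7\,h(J)}{\sin\varphi}\le1.35\left[2.9\tan\frac\varphi2+\frac{2.12}{1+J}\right].
\]
The right side is convex in $J$.
It is below $1.82$ at $J=0.65$ and below $8.0$ at $J=2.4$, and hence below $3.48J$ throughout.
For $J>I_+$ this is the inequality $\lambda(J)\le-2.7$.

\end{document}
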